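# A short proof that basins of attraction can be robustly non-computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graça and Zhong proved that there is a computable $C^\infty$ system $p'=f(p)$ with a computable sink whose basin of attraction is non-computable, and that this persists under all $C^1$-small perturbations of $f$. Their example simulates a universal Turing machine in $\mathbb R^7$. We give a proof that uses no simulation. The system consists of two equations, and its analysis reduces to four sign conditions and the contraction principle. It works in every dimension $d\ge2$, for perturbations of size up to $1/2$. We also give short proofs of their two companion theorems, on analytic maps and on structurally stable systems in a disk.

## 1. Introduction

This paper concerns the problem of computing the basin of attraction of a sink of the system
$$p'=f(p).\tag{1}$$
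A sink survives small changes of $f$, so one may ask whether an obstruction to computing its basin can survive them too. The main theorem of Graça and Zhong [GZ24] says that it can. A precise statement is given in Section 4.

**Theorem A.** *Some computable $C^\infty$ system (1) has a computable sink with a non-computable basin of attraction, and every sufficiently $C^1$-close system has a nearby sink whose basin is again non-computable.*

Non-computable basins were obtained earlier for $C^\infty$ systems, by gluing [Zho09], and for analytic systems, by simulating a Turing machine [GZ15]. The proof of Theorem A in [GZ24], the only one we know of, follows the second route. It extends the transition function of a universal machine to an error-correcting map of $\mathbb R^3$ and iterates this map with six differential equations and a clock. It then makes the halting configuration a sink and tracks a perturbation through each stage.

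Our starting point is that the algorithm evaluating $f$ can run the machines, so the flow need not. We give the $n$th machine a vertical strip in which trajectories move upward. If the machine halts after $k$ steps, one wall of the strip opens just above height $k$. Trajectories then make a U-turn and descend to the sink. Otherwise they rise forever. Every inequality involved has a fixed margin, so one argument treats $f$ and all its perturbations.

The closest earlier construction is that of Cardona, Miranda and Peralta-Salas [CMP23], who also use one attracting planar band for each input, with height counting computation steps. Their result concerns reachability, under perturbations that decay fast enough at infinity. The U-turn to a common sink and the uniform margin are what we add to that picture. The final reduction from the halting problem is the one used in [GZ15, GZ24].

Two further theorems of [GZ24] also have short proofs. They are stated precisely in Sections 3 and 5, and the proof of Theorem A uses neither.

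**Theorem B.** *The analogue of Theorem A holds for the iteration of a computable analytic map.*

**Theorem C.** *For structurally stable systems on a closed planar disk, the basin of a sink can be computed from the system and the sink.*

Since our example for Theorem A is planar, the contrast between Theorems A and C is not a matter of dimension.

## 2. Preliminaries

### 2.1. Computable analysis

We use the standard notions of computable analysis [BHW08]. A function is *computable* if an algorithm approximates its value to any requested precision, given an oracle for approximations of its argument. "Computable from $g$" means that an oracle evaluating $g$ is also available. We write $\|\cdot\|$ for the max-norm and its operator norm, and balls are taken in this norm.

Let $X$ be $\mathbb R^d$ or the closed Euclidean unit disk $\mathbb D$. A relatively open set $W\subseteq X$ is *computable* if an algorithm lists

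1. rational open balls whose intersections with $X$ have union $W$, and
2. all rational open balls that meet $X\setminus W$.

For $W\ne X$ this is equivalent to computability of the distance to $X\setminus W$. In [GZ24, Definition 2.3] the second list consists instead of all closed rational balls disjoint from $W$. Our negative results hold for both versions.

Let $\tau(n)\in\mathbb N\cup\{\infty\}$ be the running time of the $n$th Turing machine on the empty input, and let $H=\{n:\tau(n)<\infty\}$. The relation $\tau(n)\le k$ is decidable, but no algorithm lists $\mathbb N\setminus H$.

**Lemma 2.1.** *Let $W\subseteq\mathbb R^d$ be open, and let $(B_n)$ be a computable sequence of closed rational balls of positive radius. If $B_n\subseteq W$ for $n\in H$ and $B_n\cap W=\varnothing$ for $n\notin H$, then $W$ is not computable.*

*Proof.* The interior of $B_n$ (or $B_n$ itself, in the other version) would appear in the second list exactly when $n\notin H$. We could then list $\mathbb N\setminus H$. ∎

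### 2.2. Dynamical systems

A *sink* of (1) is a zero $s$ of $f$ such that all eigenvalues of $Df(s)$ have negative real part. A sink of a map is a fixed point at which all eigenvalues of the derivative have modulus less than $1$. In both cases the *basin of attraction* is the open set of points whose trajectories converge to $s$. As in [GZ24], the size of a $C^1$ perturbation $\xi$ is
$$\|\xi\|_1=\sup_p\|\xi(p)\|+\sup_p\|D\xi(p)\|.$$

We use the following fact, and its mirror image, without comment. If a coordinate of a solution has positive derivative whenever it equals $c$, then once it is at least $c$ it remains so.

## 3. Proof of Theorem B – the discrete-time case

The example in [GZ24] has $d=3$. Robust analytic simulation of Turing machines is possible even for $d=1$ [GZ23], but a smoothed staircase is enough here.

**Theorem B.** *For each $d\ge1$ there is a computable analytic map $f:\mathbb R^d\to\mathbb R^d$ with the following property. Every $C^1$ map $g$ with $\|g-f\|_1\le1/8$, including $f$ itself, has a sink $s_g$ with $\|s_g\|\le1/4$ which is computable from $g$ and whose basin is not computable.*

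*Proof.* Define a computable function $\sigma:\mathbb N\to\mathbb N$ by $\sigma(0)=0$ and, for $k=2^j(2n+1)$,
$$\sigma(k)=\begin{cases}0&\text{if }\tau(n)\le j,\\ 2k&\text{otherwise.}\end{cases}$$
The $\sigma$-orbit of $2n+1$ reaches $0$ if $n\in H$ and tends to infinity otherwise. Put
$$F(x)=\sum_{k\ge1}\bigl(\sigma(k)-\sigma(k-1)\bigr)\ell_k(x),\qquad \ell_k(x)=\frac1{1+e^{-40k(x-k+1/2)}}.$$
For complex $x$ with $\operatorname{Re}x\le k-3/4$, the $k$th term has modulus at most $2k/(e^{10k}-1)$. Hence $F$ is analytic and computable on $\mathbb R$.

Suppose $m\in\mathbb N$ and $|x-m|\le1/4$. Then $\ell_k(x)$ is within $e^{-10k}$ of $1$ for $k\le m$, and within $e^{-10k}$ of $0$ for $k>m$. Also $|\ell_k'(x)|\le40ke^{-10k}$. By telescoping, both $|F(x)-\sigma(m)|$ and $|F'(x)|$ are at most $\sum_k80k^2e^{-10k}<1/8$.

Let $f(p)=(F(p_1),0,\dots,0)$, and let $Q_m$ be the closed ball of radius $1/4$ about $(m,0,\dots,0)$. If $\|g-f\|_1\le1/8$, then $g(Q_m)\subseteq Q_{\sigma(m)}$ for all $m$, and $\|Dg\|\le1/4$ on $Q_0$. So $g$ is a contraction of $Q_0$. Its fixed point $s_g$ is a sink, attracts $Q_0$, and is computed by iterating $g$. The ball $Q_{2n+1}$ lies in the basin if $n\in H$ and is disjoint from it otherwise. Lemma 2.1 applies. ∎

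## 4. Proof of Theorem A – the continuous-time case

The example in [GZ24] has $d=7$.

**Theorem A.** *For each $d\ge2$ there is a computable $C^\infty$ vector field $f$ on $\mathbb R^d$, with a sink at the origin, such that the following holds for every $C^1$ field $g$ with $\|g-f\|_1\le1/2$, including $f$ itself.*

1. *The system $p'=g(p)$ has a sink $s_g$, computable from $g$, with $\|s_g\|\le\|g-f\|_1$.*
2. *The basin of attraction $W_g$ of $s_g$ is not computable.*

The field $g$ need not be computable. Infinitely many such $g$ are computable, for instance the sums of $f$ and a small rational vector.

### 4.1. The system

Fix a computable $C^\infty$ function $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. To be definite, take $\theta(t)=e^{-1/t}/(e^{-1/t}+e^{-1/(1-t)})$ for $0<t<1$. Set
$$h(x,y)=\sum_{n\in H}\theta\bigl(2-|x-6n|\bigr)\,\theta\bigl(y-\tau(n)\bigr).$$
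The terms are smooth and have disjoint supports, so $0\le h\le1$. For an integer $N\ge1$, only the terms with $n\le N$ and $\tau(n)\le N$ can be nonzero on the square $|x|,|y|<N$. They are found by running $N+1$ machines for $N$ steps. Thus $h$ is $C^\infty$ and computable, as are its derivatives.

Write $p=(x,y,z)$ with $z\in\mathbb R^{d-2}$, omitting $z$ if $d=2$. Define $f$ by
$$\begin{aligned}
x'&=-x+\theta(y-1)\Bigl(x-2\cos\tfrac{2\pi x}3+3h(x,y)\Bigr),\\
y'&=-y+\theta(y-2)\Bigl(y+2\cos\tfrac{\pi x}3\Bigr),\\
z'&=-z.
\end{aligned}\tag{2}$$
This field is $C^\infty$ and computable, and $f(p)=-p$ for $y\le1$.

From now on $g=f+\xi$ with $\|\xi\|_1\le1/2$, and all trajectories are those of $g$. They exist for all time, since $\|g(p)\|\le\|p\|+6$.

### 4.2. The sink attracts the half-space $y\le2$

The map $\xi$ is a contraction of $\mathbb R^d$ with constant $1/2$. Let $s_g$ be its fixed point. It is computed from $g$ by iterating $\xi=g-f$, and $\|s_g\|=\|\xi(s_g)\|\le\|\xi\|_1\le 1/2$. For $y\le1$ we have $g(p)=-p+\xi(p)$. Hence $g(s_g)=0$, and the eigenvalues of $Dg(s_g)=-I+D\xi(s_g)$ have real part at most $-1/2$. This proves part 1.

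For $1\le y\le2$ we have $y'\le-y+1/2\le-1/2$. So a trajectory that meets $\{y\le2\}$ enters $\{y\le1\}$ and stays there. From then on $w(t)=e^t(p(t)-s_g)$ satisfies
$$\|w'\|=e^t\|\xi(p)-\xi(s_g)\|\le\tfrac12\|w\|.$$
Gronwall's inequality gives $\|p(t)-s_g\|=O(e^{-t/2})$. Therefore
$$\{y\le2\}\subseteq W_g.\tag{3}$$

### 4.3. The basin is not computable

Fix $n\in\mathbb N$ and put $u=x-6n$. For $y\ge2$ the first component of $f$ is $-2\cos(2\pi u/3)+3h$. The second is a convex combination of $-y$ and $2\cos(\pi u/3)$, and equals the latter for $y\ge3$. Moreover, $h=0$ at $u=3$, and also at $u=0$ if $n\notin H$, while $h=1$ when $|u|\le1$ and $y\ge\tau(n)+1$.

Since $\xi$ changes each component by at most $1/2$, the following hold in the region $y\ge2$.

| | Inequality | Where it holds |
|---|---|---|
| (a) | $u'\ge1/2$ | $u=-1$; or $1\le u\le2$; or $-1\le u\le1$ and $y\ge\tau(n)+1$ |
| (b) | $u'\le-1/2$ | $u=3$; or $u=0$ and $n\notin H$ |
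| (c) | $y'\ge1/2$ | $-1\le u\le1$ and $y\ge3$ |
| (d) | $y'\le-1/2$ | $2\le u\le3$ |

Consider a trajectory starting in the strip
$$L_n=\{-1\le u\le0,\ y\ge3\}.$$

*Suppose $n\notin H$.* By (a), (b) and (c), the trajectory cannot leave $L_n$, so it does not converge to $s_g$. Hence $L_n\cap W_g=\varnothing$.

*Suppose $n\in H$.* We claim that the trajectory meets $\{y\le2\}$. Assume it does not, so that the table applies at all times. By (a) and (b), $u$ stays in $[-1,3]$. If $u$ stayed below $1$, then $y\to\infty$ by (c), and so eventually $u'\ge1/2$ by (a), which is impossible. Thus $u$ reaches $1$. By (a) it goes on to reach $2$, and afterwards it stays in $[2,3]$. Now (d) gives $y\to-\infty$, a contradiction. This proves the claim, and (3) yields $L_n\subseteq W_g$.

The strip $L_n$ contains the closed ball of radius $1/2$ about $(6n-\frac12,4,0,\dots,0)$. By Lemma 2.1, $W_g$ is not computable. This completes the proof of Theorem A. ∎

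**Remark 4.1.** It is noted without proof in [GZ24] that $f$ can be made analytic. As in [CMP23], this follows from robustness by approximation. Let $\gamma$ be the standard Gaussian density and $|\cdot|$ the Euclidean norm. For rational $\delta\in(0,1)$ put $r(p)=\delta/(1+|p|^2)$ and
$$\tilde f(p)=\int f(p+r(p)w)\,\gamma(w)\,dw=r(p)^{-d}\int f(q)\,\gamma\Bigl(\frac{q-p}{r(p)}\Bigr)dq.$$
Since $f$ grows at most linearly, the last integral converges locally uniformly for complex $p$ near $\mathbb R^d$, with explicit tail bounds. So $\tilde f$ is analytic and computable. By (2), $Df$ and $D^2f$ are $O(1+|p|)$, and $|\nabla r|\le r$. The mean value theorem, applied to the first integral and its derivative, gives $\|\tilde f-f\|_1=O\bigl(\sup_p(1+|p|)r(p)\bigr)=O(\delta)$. For small $\delta$, Theorem A therefore covers every $g$ with $\|g-\tilde f\|_1\le1/4$.

## 5. Proof of Theorem C – structurally stable systems on a disk

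Let $\mathcal{SS}_2$ be the set of structurally stable $C^1$ fields on $\mathbb D$ that point inward along the boundary. Structural stability means that the oriented trajectories are carried, by a homeomorphism of $\mathbb D$, to those of any sufficiently $C^1$-close field. Other rational disks are handled by rescaling. A field $f$ is given by oracles for $f$ and $Df$, and $\phi_t$ denotes its flow. We use three standard results.

- **Classification** ([Pei59] and the Poincaré–Bendixson theorem). A field in $\mathcal{SS}_2$ has finitely many equilibria and periodic orbits, all hyperbolic, and every forward trajectory converges to one of them.
- **Inclination lemma** [PdM82, Chapter 2]. Suppose an arc $I$ crosses the stable manifold of a saddle transversally, and $J$ is a compact arc of its unstable manifold. Then, for large $t$, subarcs of $\phi_t(I)$ approximate $J$ arbitrarily well.
- **Computability of the flow** [GZB09]. For $t\ge0$, the point $\phi_t(p)$ is computable from $f$, $t$ and $p$.

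By compactness, an inclusion $\phi_t(K)\subseteq U$, with $K$ computably compact and $U$ effectively open, can be confirmed in finite time whenever it is true. The same goes for strict inequalities between computable functions on $K$. The searches below involve only conditions of these kinds.

The proof in [GZ24] relies on algorithms that locate all periodic orbits [GZ22] and compute local stable manifolds [GZB12]. We need neither.

**Theorem C.** *Given $f\in\mathcal{SS}_2$ and a sink $s$ of $f$, one can compute its basin $W_s$ as an open subset of $\mathbb D$.*

*Proof.* We produce the two lists of Section 2.1.

*The first list* (compare [Zho09]). Search for a rational positive definite matrix $M$ such that the ellipse $E=\{p:(p-s)^TM(p-s)\le1\}$ lies in $\operatorname{int}\mathbb D$ and $M\,Df+Df^TM$ is negative definite on $E$. Such an $M$ exists by Lyapunov's theorem for $Df(s)$, after scaling. The quadratic form is then a strict Lyapunov function on $E$, so $E$ is forward invariant and contained in $W_s$. List the rational open balls $B$ with $\phi_t(\overline B\cap\mathbb D)\subseteq\operatorname{int}E$ for some $t\in\mathbb N$. Their intersections with $\mathbb D$ have union $W_s$.

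*The second list.* Let $Z=\mathbb D\setminus W_s$. List a rational open ball $B$ when either of the following certificates is found.

**(I)** An integer $t\ge1$ and a finite union $P$ of rational open balls such that $P$ meets $B\cap\mathbb D$, $s\notin\overline P$, and $\phi_t(\overline P\cap\mathbb D)\subseteq P$.

**(II)** An integer $t\ge1$, rational affine coordinates $(u,v)$, and a segment $I\subseteq B\cap\operatorname{int}\mathbb D$ with rational endpoints, such that:

- the set $R=\{|u|,|v|\le1\}$ lies in $\operatorname{int}\mathbb D\setminus\{s\}$;
- $uu'>0$ on the sides $|u|=1$ of $R$, and $vv'<0$ on the sides $|v|=1$;
- $\phi_t(I)$ lies in $\{|v|<1\}$, with one endpoint in $\{u<-1\}$ and the other in $\{u>1\}$.

*A listed ball meets $Z$.* In case (I), a point of $P\cap B\cap\mathbb D$ is in $P$ at all multiples of time $t$, so it does not converge to $s$. In case (II) we use Ważewski's argument [Waż47]. Some subarc of $\phi_t(I)$ lies in $R$ and joins the sides $u=\pm1$. Trajectories leave $R$ only through these sides, and do so transversally. So the points of the subarc that first exit through $u=1$, and those that first exit through $u=-1$, form disjoint, nonempty, relatively open sets. By connectedness some point never exits. Its preimage in $I$ belongs to $Z$.

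*A ball that meets $Z$ is listed.* Let $Z_0$ be $Z$ with the sources and repelling periodic orbits removed. We first check that $Z_0$ is dense in $Z$.

Every small circle around a source $q$ meets $Z$, and hence $Z_0$. Otherwise the flow would deform the circle into the convex set $E$ within $\mathbb R^2\setminus\{q\}$, although it winds around $q$. A repelling periodic orbit separates $\mathbb D$ into two forward invariant regions and lies in the closure of each. The region not containing $s$ lies in $Z$, and its points near the orbit lie in $Z_0$. This proves density.

So if $B$ meets $Z$, it contains a point $q\in Z_0$. By the classification there are two cases.

Suppose $q$ is in the basin of a sink or attracting periodic orbit $A\ne\{s\}$. Cover $A\cup\{q\}$ by a finite union $P$ of rational open balls with $\overline P\cap\mathbb D$ inside that basin. Since $A$ attracts compact subsets of its basin uniformly, (I) holds for large $t$.

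Suppose instead that $q$ is on the stable manifold of a saddle. Moving $q$ slightly forward, we may assume $q\in B\cap\operatorname{int}\mathbb D$. Center the coordinates at the saddle, with the $u$-axis along the unstable eigenvector and the $v$-axis along the stable one. If the unit of length is small enough, the conditions on $R$ hold, and an arc $J$ of the unstable manifold runs within $\{|v|<1\}$ from $u=-2$ to $u=2$. Apply the inclination lemma to a short segment crossing the stable manifold transversally at $q$. This gives a subsegment $I$ and an integer $t$ satisfying the last condition of (II). All the conditions are open, so the coordinates and the endpoints of $I$ can be taken rational. ∎

## References

[BHW08] V. Brattka, P. Hertling and K. Weihrauch. A tutorial on computable analysis. In *New Computational Paradigms*, Springer, 2008, 425–491.

[CMP23] R. Cardona, E. Miranda and D. Peralta-Salas. Computability and Beltrami fields in Euclidean space. *J. Math. Pures Appl.* 169 (2023), 50–81. arXiv:2111.03559.

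[GZ15] D. S. Graça and N. Zhong. An analytic system with a computable hyperbolic sink whose basin of attraction is non-computable. *Theory Comput. Syst.* 57 (2015), 478–520.

[GZ22] D. S. Graça and N. Zhong. Computing the exact number of periodic orbits for planar flows. *Trans. Amer. Math. Soc.* 375 (2022), 5491–5538.

[GZ23] D. S. Graça and N. Zhong. Analytic one-dimensional maps and two-dimensional ordinary differential equations can robustly simulate Turing machines. *Computability* 12 (2023), 117–144.

[GZ24] D. S. Graça and N. Zhong. Robust non-computability of dynamical systems and computability of robust dynamical systems. *Log. Methods Comput. Sci.* 20(2) (2024), 19:1–19:27. arXiv:2305.14448.

[GZB09] D. S. Graça, N. Zhong and J. Buescu. Computability, noncomputability and undecidability of maximal intervals of IVPs. *Trans. Amer. Math. Soc.* 361 (2009), 2913–2927.

[GZB12] D. S. Graça, N. Zhong and J. Buescu. Computability, noncomputability, and hyperbolic systems. *Appl. Math. Comput.* 219 (2012), 3039–3054.

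[PdM82] J. Palis and W. de Melo. *Geometric Theory of Dynamical Systems.* Springer, 1982.

[Pei59] M. M. Peixoto. On structural stability. *Ann. of Math.* 69 (1959), 199–222.

[Waż47] T. Ważewski. Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires. *Ann. Soc. Polon. Math.* 20 (1947), 279–313.

[Zho09] N. Zhong. Computational unsolvability of domains of attraction of nonlinear systems. *Proc. Amer. Math. Soc.* 137 (2009), 2773–2783.
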